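\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{{\bf R}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}
\newcommand{\po}{{\partial\Omega}}
\newcommand{\dom}{{\rm Dom}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\dv}{{\rm div}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\pp}{{\bf (P)}}
\newcommand{\qed}{\hfill $//$}

\title{Sharp boundary decay estimates for higher-order elliptic equations on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider self-adjoint elliptic operators of order $2m$ with Dirichlet boundary conditions on an arbitrary bounded Lipschitz domain. We prove that the energy of a solution within distance $\epsilon$ of the boundary is $O(\epsilon\exp(c\int_\epsilon^1\omega(s)^2ds/s))$, where $\omega$ is the oscillation of the coefficients at the boundary. The same bound holds for the change in the eigenvalues when this layer is removed. Fourth-order examples on the ball show that both bounds are optimal up to the value of $c$.
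\end{abstract}

\section{Introduction}

This paper concerns the Dirichlet problem $Hu=f$, $f\in L^2(\Omega)$, on a bounded Lipschitz domain $\Omega\subset\R^N$, where
\[
Hu=(-1)^m\dv^m\{a(x)\nabla^mu\}
\]
is self-adjoint and elliptic with bounded measurable coefficients. Let $d(x)=\dist(x,\po)$. By Hardy's inequality the density
\[
\cE(u)=\sum_{j=0}^m\frac{|\nabla^ju|^2}{d^{2(m-j)}}
\]
is integrable for every $u\in H^m_0(\Omega)$. We ask how much of its mass can lie near $\po$ when $u\in\dom(H)$.

For $m=1$ this question was studied by Davies \cite{D1,D2}, who applied the answer to the stability of eigenvalues. For $m=2$ Barbatis \cite{B} proved that
\begin{equation}
\int_\Omega\frac{\cE(u)}{d^{2\alpha}}\,dx\leq c\|Hu\|_2\|H^{\alpha/m}u\|_2\,,\qquad u\in\dom(H),
\label{weighted}
\end{equation}
for $0<\alpha<\alpha_0$, assuming that a suitable distance function is $C^2$ near $\po$. In general his $\alpha_0$ is small. He reached $\alpha_0=1/2$, which cannot be exceeded, for coefficients that are regular near $\po$ and satisfy an algebraic inequality whose necessity he left open. He also allowed perturbations of such coefficients of size $O(\frac12-\alpha)$.

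More is now known. Maz'ya, Mitrea and Shaposhnikova \cite{MMS} obtained weighted estimates for all $m$ and all $\alpha<1/2$ when both the coefficients and the normal to $\po$ belong to VMO. On general Lipschitz domains, regularity of order $m+\alpha$ for $\alpha<1/2$ is available for regular coefficients; see Savar\'e \cite{S} and Agranovich \cite{A}. For constant coefficients there is the endpoint theory of Pipher and Verchota \cite{PV}. Burenkov and Lamberti \cite{BL} proved that if the coefficients and the boundary are Lipschitz, then the eigenvalues change by $O(\epsilon)$ when the boundary moves by $\epsilon$.

Our main theorem identifies the rate of decay in terms of the oscillation $\omega(s)$ of $a$ on balls of radius $s$ centred on $\po$. For every $m$, every Lipschitz domain and every operator as above, we show that
\begin{equation}
\int_{d<\epsilon}\cE(u)\,dx\leq c\,\epsilon\,\Phi(\epsilon)\,\|Hu\|_2\|H^{1/(2m)}u\|_2\,,\qquad
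\Phi(\epsilon)=\exp\Big(c_2\int_\epsilon^1\frac{\omega(s)^2}{s}\,ds\Big).
\label{main}
\end{equation}
No smoothness of $d$ and no algebraic condition is needed. We draw the following conclusions.
\begin{itemize}
\item Under the square Dini condition $\int_0^1\omega^2ds/s<\infty$ the left-hand side of (\ref{main}) is $O(\epsilon)$. This is the endpoint $\alpha=1/2$.
\item Estimate (\ref{weighted}) holds whenever $2\alpha<1-c_2\omega(0+)^2$, hence for all $\alpha<1/2$ if $a$ is continuous at $\po$. A variant of the proof gives all $\alpha<1/2$ for VMO coefficients, with no condition on the normal.
\item Removing part of the layer $\{d\leq\epsilon\}$ raises the eigenvalue $\lambda_n$ by at most $c\lambda_n^{1+1/(2m)}\epsilon\Phi(\epsilon)$.
\end{itemize}
We also show, for $m=2$ and all $N\geq2$, that the factor $\Phi$ is optimal up to the value of $c_2$, already for the first eigenfunction and the first eigenvalue of a ball. In particular the square Dini condition cannot be weakened.

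For $m=1$ the square Dini threshold is familiar from the work of Fabes, Jerison and Kenig on elliptic measure \cite{FJK}; see also \cite{FKP} and, for second-order systems, \cite{AA}. There it suffices to impose it in a transversal direction, a refinement that we do not obtain. Our contribution is the case $m\geq2$, where there is no maximum principle and the boundary cannot be flattened by a bi-Lipschitz map. We use the constant coefficient theorems of \cite{PV,DKPV} to find a space on which the Green operator is bounded and on which square Dini functions act as multipliers. The adapted distance that we need is taken from \cite{Da,DKPV}, and the integration by parts in Lemma \ref{lem:W} is inspired by Dahlberg's bilinear estimate \cite{Da}.

In Section \ref{sec:decay} we reduce the decay estimates to a property $\pp$, which is proved in Section \ref{sec:P}. Section \ref{sec:eig} contains the application to eigenvalues and Section \ref{sec:opt} the examples.

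\subsection*{Setting}

Throughout, $N\geq2$, $m\geq1$, all functions are real, and $\nabla^ju$ is the symmetric tensor of derivatives of order $j$. The coefficient $a(x)$ is a symmetric linear map on the space of symmetric $m$-tensors, measurable in $x$, with $|a(x)|\leq\Lambda$. The operator $H$ is associated with the form
\[
Q(u,v)=\int_\Omega a\nabla^mu\cdot\nabla^mv\,dx\,,\qquad u,v\in H^m_0(\Omega),
\]
and we assume that $Q(u):=Q(u,u)\geq\lambda\|\nabla^mu\|_2^2$ for some $\lambda>0$. The eigenvalues of $H$ are $\lambda_1\leq\lambda_2\leq\cdots$. Let $K$ be the compact convex set of symmetric maps $a_0$ such that $|a_0|\leq\Lambda$ and
\[
a_0\xi^{\otimes m}\cdot\xi^{\otimes m}\geq\lambda|\xi|^{2m},\qquad\xi\in\R^N.
\]
The usual test with oscillating functions shows that $a(x)\in K$ almost everywhere. We put
\[
\omega(s)=\sup_{z\in\po}\ \mathop{\rm ess\,sup}_{x,y\in\Omega\cap B(z,s)}|a(x)-a(y)|\,,\qquad
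I(r,R)=\int_r^R\frac{\omega(s)^2}{s}\,ds\,.
\]
Unless otherwise stated, constants depend only on $\Omega,m,\lambda,\Lambda$. Numbered constants are fixed, while $c$ and $c'$ may vary. The one-dimensional Hardy inequality, applied on vertical segments in boundary charts, gives a constant $c_0\geq1$ such that
\begin{equation}
\int_{d<r}\cE(u)\,dx\leq c\int_{d<c_0r}|\nabla^mu|^2dx\,,\qquad r>0,\quad u\in H^m_0(\Omega).
\label{hardy}
\end{equation}
In particular $\int_\Omega\cE(u)\,dx\leq cQ(u)$.

\section{Boundary decay}\label{sec:decay}

For $u\in\dom(H)$ we define
\[
e(s)=\frac1s\int_{d<s}|\nabla^mu|^2dx+s^{2m-1}\int_{d<s}|Hu|^2dx\,.
\]
Trivially,
\begin{equation}
e(r)\leq\frac Rr\,e(R)\,,\qquad r\leq R.
\label{trivial}
\end{equation}
In Theorem \ref{thm:P} we shall prove that every operator in our class has the following property.
\begin{quote}
$\pp$ There exist $\delta>0$ and $c_1>1$ such that $e(r)\leq c_1e(R)$ for all $u\in\dom(H)$ and all $0<r\leq R\leq1$ with $I(r,R)\leq\delta^2$.
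\end{quote}
Here we derive its consequences.

\begin{lemma}\label{lem:layer}
Let $0<r\leq R\leq1$ and $A\geq1$. If $e(s)\leq Ae(R)$ for all $s\in[r,R]$, then
\[
\int_{d<r}\cE(u)\,dx\leq cA\,\frac rR\Big(Q(u)+R^{2m}\|Hu\|_2^2\Big).
\]
\end{lemma}
{\em Proof.} If $c_0r\leq R$, then by (\ref{hardy}) the integral is at most $cr\,e(c_0r)\leq cAr\,e(R)$. Otherwise we use the bound $\int_\Omega\cE(u)\,dx\leq cQ(u)$. \qed

\begin{lemma}\label{lem:spec}
Let $0<2\alpha<\beta\leq1$. Suppose that $e(r)\leq A(R/r)^{1-\beta}e(R)$ for all $u\in\dom(H)$ and $0<r\leq R\leq1$. Then, with $C$ depending also on $A,\alpha,\beta$,
\begin{equation}
\int_\Omega\frac{\cE(u)}{d^{2\alpha}}\,dx\leq C\|H^{\frac12+\frac{\alpha}{2m}}u\|_2^2\leq C\|Hu\|_2\|H^{\alpha/m}u\|_2\,,\qquad u\in\dom(H).
\label{strong}
\end{equation}
\end{lemma}
{\em Proof.} Write $u=\sum_{k\geq0}u_k$, where $u_k$ belongs to the spectral subspace of $H$ for the interval $[4^{mk}\lambda_1,4^{m(k+1)}\lambda_1)$. For $j\geq k$ we apply Lemma \ref{lem:layer} to $u_k$ with $r=2^{-j}$ and $R=2^{-k}$; for $j<k$ we use (\ref{hardy}). This gives
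\[
2^{j\alpha}\Big(\int_{d<2^{-j}}\cE(u)\,dx\Big)^{1/2}\leq C\sum_{k\geq0}2^{(j-k)\alpha}\min\{1,2^{(k-j)\beta/2}\}\;2^{k\alpha}Q(u_k)^{1/2}.
\]
The kernel is summable in $j-k$. Squaring and summing over $j\geq0$, we bound the left-hand side of (\ref{strong}) by $C\sum_k4^{k\alpha}Q(u_k)$, which proves the first inequality. The second is the Cauchy--Schwarz inequality. \qed

\medskip
We can now state the main theorem. We set $c_2=\delta^{-2}\log c_1$ and $\Phi(\epsilon)=\exp(c_2I(\epsilon,1))$.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a bounded Lipschitz domain and let $u\in\dom(H)$.

{\rm (i)} For $0<r\leq R\leq1$ we have $e(r)\leq c_1\exp(c_2I(r,R))\,e(R)$.

{\rm (ii)} Estimate (\ref{main}) holds for all $\epsilon\in(0,1]$.

{\rm (iii)} Estimate (\ref{strong}) holds for $0<2\alpha<1-c_2\omega(0+)^2$, with $C$ depending also on $\alpha$ and $\omega$.
\end{theorem}
{\em Proof.} Divide $[r,R]$ into at most $1+\delta^{-2}I(r,R)$ intervals, on each of which the integral of $\omega^2/s$ is at most $\delta^2$. Applying $\pp$ on each interval proves (i).

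For (ii), let $u\neq0$ and define $R$ by $R^{2m}=\lambda_1Q(u)/\|Hu\|_2^2\leq1$. Then
\[
\int_{d<\epsilon}\cE(u)\,dx\leq c\,\epsilon\,\Phi(\epsilon)\frac{Q(u)}{R}\leq c\,\epsilon\,\Phi(\epsilon)\,Q(u)^{1-\frac1{2m}}\|Hu\|_2^{\frac1m}.
\]
This follows from (i) and Lemma \ref{lem:layer} if $\epsilon\leq R$, and from (\ref{hardy}) if $\epsilon>R$. H\"older's inequality in the spectral representation gives $Q(u)^{1-1/(2m)}\leq\|H^{1/(2m)}u\|_2\|Hu\|_2^{1-1/m}$, and (ii) follows.

Finally, by (i) the hypothesis of Lemma \ref{lem:spec} holds for every positive $\beta<1-c_2\omega(0+)^2$. This proves (iii). \qed

\medskip
{\bf Remark.} Part (iii) is empty when $\omega(0+)$ is large. In that case the method of \cite{B} still yields (\ref{weighted}) for small $\alpha$, as follows. Let $\varrho$ be a regularized distance \cite{St}, $\varrho_n=\varrho+1/n$ and $v=\varrho_n^{-\alpha}u$. By the symmetry of $Q$, the function $q(z)=Q(\varrho_n^zv,\varrho_n^{-z}v)$ is an even polynomial. By (\ref{hardy}) its coefficients are at most $c'\Lambda\|\nabla^mv\|_2^2$, with $c'=c'(\Omega,m)$. Hence $q(\alpha)\geq\frac\lambda2\|\nabla^mv\|_2^2$ if $\alpha^2\Lambda/\lambda$ is small enough. On the other hand,
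\[
q(\alpha)=\langle Hu,\varrho_n^{-2\alpha}u\rangle\leq c\|Hu\|_2\|H^{\alpha/m}u\|_2
\]
by the form inequality $d^{-2m}\leq cH$ and operator monotonicity. Since $\varrho_n^{-2\alpha}\cE(u)\leq c\,\cE(v)$, letting $n\to\infty$ gives (\ref{weighted}) with $\alpha_0$ proportional to $(\lambda/\Lambda)^{1/2}$.

\section{The property $\pp$}\label{sec:P}

Write $B_s=B(0,s)$. A dilation of $\Omega$ affects only the constants in $\pp$. We may therefore assume that $\po$ is covered by finitely many balls, each of which becomes $B_{1/2}$ after a rigid motion for which
\[
\Omega\cap B_1=U\cap B_1\,,\qquad U=\{(x',x_N):x_N>g(x')\}.
\]
Here $g$ is Lipschitz on $\R^{N-1}$ and $g(0)=0$. We work in one such chart and put $t=x_N-g(x')$. The coordinates $(x',t)$ are bi-Lipschitz and preserve measure. We use them to describe sets and to integrate, but derivatives are always taken in $x$.

\subsection{Function spaces}

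For a tensor field $F$ on $U$ let
\[
F^\sharp(x')=\mathop{\rm ess\,sup}_{t>0}|F(x',t)|\,,\qquad F^+(y')=\sup_{|x'-y'|<t}|F(x',t)|\,.
\]
We define spaces $Y$, $W\subset H^1_{\rm loc}(U)$ and $W_0\subset C^\infty(U)$ by the norms
\begin{gather*}
\|F\|_Y^2=\int_U\frac{|F|^2}{t}\,dx\,,\qquad\|F\|_W=\|F^\sharp\|_2+\|t\nabla F\|_Y\,,\\
\|F\|_{W_0}=\|F^+\|_2+\sum_{k=1}^m\|t^k\nabla^kF\|_Y\,.
\end{gather*}
Thus $W_0\subset W$. Multiplication by a function in $C_c^\infty(\R^N)$ is bounded on all three spaces. Let $X$ be the Banach space $W+Y$, and for $r>0$ put
\[
\|F\|_{X_r}=\inf\{\|F_1\|_X+r^{-1/2}\|F_2\|_2:F=F_1+F_2\}.
\]
This norm is finite for every $F\in L^2(U)$. Directly from the definitions,
\begin{equation}
\int_{t<s}|F|^2dx\leq cs\|F\|_{X_r}^2\quad(s\geq r),\qquad\quad\|F\|_{X_r}^2\leq c\int_U\frac{|F|^2}{t+r}\,dx\,.
\label{Xr}
\end{equation}

Take a Whitney decomposition of $U$ with an associated smooth partition of unity $\{\varphi_j\}$. Let $\cS F=\sum_j\varphi_jF_j$, where $F_j$ is the mean of $F$ over the $j$th cube. We use Poincar\'e's inequality on unions of neighbouring cubes, and we observe that $(\cS F)^+$ is at most a constant times the Hardy--Littlewood maximal function of $F^\sharp$. This yields
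\begin{equation}
\|F-\cS F\|_Y+\|\cS F\|_{W_0}\leq c\|F\|_W\,.
\label{smooth}
\end{equation}

Recall that $\mu$ is a Carleson measure if $\mu\{|x'-y'|<s,\ 0<t<s\}\leq cs^{N-1}$ for all $y'$ and $s$. In that case $\int|F|^2d\mu\leq c\|F^+\|_2^2$; see \cite{St2}. The next lemma is known \cite{Da,DKPV}, and we recall the construction.

\begin{lemma}\label{lem:rho}
There exists $\rho\in C^\infty(U)$ such that $\rho\asymp t$, $\partial_N\rho\asymp1$, $|\nabla^k\rho|\leq ct^{1-k}$ for $1\leq k\leq m+1$, and $t^{2k-3}|\nabla^k\rho|^2dx$ is a Carleson measure for $2\leq k\leq m+1$.
\end{lemma}
{\em Proof.} Let $\varphi_s$ be a standard mollifier on $\R^{N-1}$ and let $\Psi(x',s)=As+(\varphi_s*g)(x')$, with $A$ so large that $\partial_s\Psi\asymp1$. Define $\rho$ by $\Psi(x',\rho(x))=x_N$. A derivative of $\Psi$ of order $k\geq2$ has the form $s^{1-k}\psi_s*\nabla g$, where $\psi\in C_c^\infty$ has mean zero. Since $\nabla g$ is bounded, $\psi_s*\nabla g$ is bounded and $|\psi_s*\nabla g|^2dx'ds/s$ is a Carleson measure \cite{St2}. By implicit differentiation, $\nabla^k\rho$ is a sum of products of derivatives of $\Psi$ and negative powers of $\partial_s\Psi$, of total homogeneity $1-k$. If $k\geq2$, each product contains a derivative of order at least two. The assertions follow. \qed

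\medskip
We write $\nu=\nabla\rho$. If $\gamma$ is smooth on $\{\xi\in\R^N:\xi_N>0\}$, then
\[
t^k|\nabla^k\gamma(\nu)|\leq c\sum_{j=2}^{k+1}t^{j-1}|\nabla^j\rho|\,,\qquad1\leq k\leq m.
\]
Hence, by Leibniz' rule and Lemma \ref{lem:rho},
\begin{equation}
\|\gamma(\nu)F\|_{W_0}\leq c\|F\|_{W_0}\,.
\label{mult}
\end{equation}

\subsection{Constant coefficients}

Fix $a_0\in K$ and let $L_0=\dv^ma_0\nabla^m$. Until Proposition \ref{prop:const}, constants may depend on $a_0$. Let $O$ be a bounded Lipschitz domain with connected boundary, $d_O$ the distance to $\partial O$, and $\cN$ the nontangential maximal operator of $O$, with any fixed large aperture. We use two known theorems.

\medskip
{\bf (A)} (Pipher and Verchota \cite{PV}; see also \cite[Section 1]{KS}.) {\em If $v\in C^\infty(\R^N)$, $w-v\in H^m_0(O)$ and $L_0w=0$ in $O$, then}
\[
\|\cN(\nabla^mw)\|_{L^2(\partial O)}\leq c\|\nabla^mv\|_{L^2(\partial O)}\,.
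\]

{\bf (B)} (Dahlberg, Kenig, Pipher and Verchota \cite{DKPV}.) {\em If $L_0w=0$ in $O$, then}
\[
\|\cN(\nabla^mw)\|_{L^2(\partial O)}^2\asymp\int_O\big(d_O|\nabla^{m+1}w|^2+|\nabla^mw|^2\big)dx\,.
\]

Statement (A) is the solvability of the $L^2$ regularity problem. Its solution lies in $H^m(O)$ and has the same Dirichlet traces as $v$, so it is the variational solution. Statement (B) is the $L^2$ equivalence of the area integral and the nontangential maximal function, applied to the first derivatives of $w$.

Choose $\ell$ such that $U\cap B_2\subset\{|x'|<\ell/4,\ t<\ell/4\}$, and let
\[
D=\{|x'|<\ell,\ 0<t<\ell\},\qquad D^*=\{|x'|<\ell,\ -\ell<t<0\}.
\]
Both are Lipschitz domains with connected boundary. For $h\in L^2(D)$ let $Gh=\nabla^mw$, where $w\in H^m_0(D)$ solves
\begin{equation}
\int a_0\nabla^mw\cdot\nabla^mv\,dx=\int h\cdot\nabla^mv\,dx\,,\qquad v\in C_c^\infty(D).
\label{green}
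\end{equation}
By Plancherel's theorem the form on the left is coercive, and $\|Gh\|_2\leq\lambda^{-1}\|h\|_2$. Fix $\theta\in C_c^\infty(B_2)$ with $\theta=1$ on $B_1$.

\begin{lemma}\label{lem:Y}
If $h\in Y$ vanishes outside $B_2$, then $\|\theta Gh\|_X\leq c\|h\|_Y$.
\end{lemma}
{\em Proof.} By density we may take $h\in C_c^\infty(U\cap B_2)$. Define $V$ on $\R^N$ by
\[
\widehat V(\xi)=\frac{\xi^{\otimes m}\cdot\widehat h(\xi)}{a_0\xi^{\otimes m}\cdot\xi^{\otimes m}}\;\xi^{\otimes m}.
\]
Then $V=\nabla^mv$ for a smooth function $v$ with $L_0v=\dv^mh$, and $\|V\|_2\leq c\|h\|_2\leq c\|h\|_Y$. Away from the support of $h$, the field $V$ is given by convolution with a smooth kernel that is homogeneous of degree $-N$. Let $V^*(x',t)=V(x',-t)$.

Young's inequality in the variable $x'$ gives, for $t>0$,
\[
t\|\nabla V(\cdot,-t)\|_2\leq c\int_0^\infty\frac{ts}{(t+s)^2}\,\|h(\cdot,s)\|_2\,\frac{ds}{s}\,.
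\]
The operator on the right is bounded on $L^2(dt/t)$, so
\[
\int_{t<0}|t|\,|\nabla V|^2dx\leq c\|h\|_Y^2\,.
\]
Since $L_0v=0$ in $D^*$, (B) yields $\|\cN(V)\|_{L^2(\partial D^*)}\leq c\|h\|_Y$. The vertical segments that meet the support of $\theta$ are nontangential, and we conclude that
\begin{equation}
\|\theta V^*\|_W+\|V\|_{L^2(\partial D)}\leq c\|h\|_Y\,.
\label{ext}
\end{equation}
Here we have also used that $\partial D\setminus\{t=0\}$ lies at a fixed positive distance from $U\cap B_2$.

Next we claim that
\begin{equation}
\|V-V^*\|_Y\leq c\|h\|_Y\,.
\label{refl}
\end{equation}
Let $\chi_k$ be the characteristic function of $\{2^k\leq t<2^{k+1}\}$, and let $V_k$ correspond to $\chi_kh$. If $j\geq k-2$, the $L^2$ bound gives
\[
\|\chi_j(V_k-V_k^*)\|_Y\leq c\,2^{(k-j)/2}\|\chi_kh\|_Y\,.
\]
If $0<t\leq2^{k-2}$, we integrate $\nabla V_k$ from $(x',-t)$ to $(x',t)$ and use Young's inequality as before. This gives $\|(V_k-V_k^*)(\cdot,t)\|_2\leq ct2^{-k}\|\chi_kh\|_Y$. Hence for $j<k-2$,
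\[
\|\chi_j(V_k-V_k^*)\|_Y\leq c\,2^{j-k}\|\chi_kh\|_Y\,.
\]
Both bounds are summable in $j-k$, and (\ref{refl}) follows.

Finally, $Gh=V-\nabla^mw$, where $L_0w=0$ in $D$ and $w-v\in H^m_0(D)$. By (A), (B) and (\ref{ext}) we have $\|\theta\nabla^mw\|_W\leq c\|h\|_Y$. The decomposition
\[
\theta Gh=\theta(V^*-\nabla^mw)+\theta(V-V^*)
\]
completes the proof. \qed

\begin{lemma}\label{lem:W}
If $F\in W_0$ vanishes outside $B_2$, then $\|\theta GF\|_X\leq c\|F\|_{W_0}$.
\end{lemma}
{\em Proof.} We solve the equation explicitly up to errors in $Y$. Put
\[
\psi=\frac{F\cdot\nu^{\otimes m}}{a_0\nu^{\otimes m}\cdot\nu^{\otimes m}}\,,\qquad w=\frac{\rho^m\psi}{m!}\,,\qquad Z=F-\psi\,a_0\nu^{\otimes m}.
\]
By (\ref{mult}), the $W_0$ norms of $\psi$, $\psi\nu^{\otimes m}$ and $Z$ are at most $c\|F\|_{W_0}$. Moreover $Z\cdot\nu^{\otimes m}=0$. By Leibniz' rule, $\nabla^mw=\psi\nu^{\otimes m}+h_1$ with
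\[
|h_1|\leq c\sum_{k=1}^mt^k|\nabla^k\psi|+c|\psi|\sum_{k=2}^mt^{k-1}|\nabla^k\rho|\,.
\]
Hence $\|h_1\|_Y\leq c\|F\|_{W_0}$ by Lemma \ref{lem:rho}. Similarly $t^{j-m}\nabla^jw\in L^2(D)$ for $0\leq j\leq m$, so cutting off near $\{t=0\}$ shows that $w\in H^m_0(D)$.

Now let $v\in C_c^\infty(D)$, let $V$ be a derivative of $v$ of order $m-1$, and let $\zeta\in W_0$ be scalar. Since $\nu=\nabla\rho$, integration by parts gives
\[
\int\zeta\,(\nu_N\partial_iV-\nu_i\partial_NV)\,dx=\int\rho\,(\partial_i\zeta\,\partial_NV-\partial_N\zeta\,\partial_iV)\,dx\,.
\]
Replacing $\zeta$ by $\zeta/\nu_N$ and using (\ref{mult}), we obtain
\[
\int\zeta\,\partial_iV\,dx=\int\zeta\,\frac{\nu_i}{\nu_N}\,\partial_NV\,dx+\int h\cdot\nabla^mv\,dx\,.
\]
Here $h$ is independent of $v$, is supported where $\zeta$ is, and satisfies $\|h\|_Y\leq c\|\zeta\|_{W_0}$. We apply this in turn to each of the $m$ indices in the sum $Z\cdot\nabla^mv=\sum Z_{i_1\ldots i_m}\partial_{i_1}\cdots\partial_{i_m}v$. The result is
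\[
\int Z\cdot\nabla^mv\,dx=\int\frac{Z\cdot\nu^{\otimes m}}{\nu_N^m}\,\partial_N^mv\,dx+\int h_2\cdot\nabla^mv\,dx=\int h_2\cdot\nabla^mv\,dx\,,
\]
where $\|h_2\|_Y\leq c\|F\|_{W_0}$. Thus $GZ=Gh_2$. Since $F=a_0\nabla^mw-a_0h_1+Z$, we arrive at
\[
GF=\psi\nu^{\otimes m}+h_1+G(h_2-a_0h_1).
\]
Both $h_1$ and $h_2$ vanish outside $B_2$, so Lemma \ref{lem:Y} concludes the proof. \qed

\begin{prop}\label{prop:const}
Let $w\in H^m_0(D)$ and $h\in L^2(D)$ vanish outside $B_1$ and satisfy (\ref{green}). Then
\[
\|\nabla^mw\|_{X_r}\leq c\|h\|_{X_r}\,,
\]
where $c$ is independent of $r>0$ and of $a_0\in K$.
\end{prop}
{\em Proof.} By (\ref{smooth}) we have $X=W_0+Y$, with equivalent norms. Lemmas \ref{lem:Y} and \ref{lem:W} therefore show that $T=\theta G\theta$ is bounded on $X$. It is also bounded on $L^2(U)$, hence on $X_r$ uniformly in $r$. As $\nabla^mw=Th$, the inequality holds with a constant $c(a_0)$.

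If $w$ solves the equation with $a_1$ in place of $a_0$, then it solves (\ref{green}) with right-hand side $h+(a_0-a_1)\nabla^mw$. Since $\|\nabla^mw\|_{X_r}<\infty$, the extra term can be absorbed when $|a_0-a_1|\leq1/(2c(a_0))$. The constant is thus locally bounded, and $K$ is compact. \qed

\subsection{Variable coefficients}

Let $z\in\po\cap B_{1/2}$, $0<r\leq R\leq R_0$ and $B=B(z,R)$, where $R_0<1/8$ is a small constant. Let $\chi\in C_c^\infty(B)$ equal $1$ on $B(z,R/2)$ and satisfy $|\nabla^k\chi|\leq cR^{-k}$ for $k\leq m+1$. Given $u\in\dom(H)$, we extend $u$ and $Hu$ by zero and put
\[
E=\|\nabla^mu\|_{L^2(B)}+R^m\|Hu\|_{L^2(B)}\,.
\]

\begin{lemma}\label{lem:loc}
There exist $J,J'\in H^1_0(B)$ with $\|\nabla J\|_2+\|\nabla J'\|_2\leq cE/R$ such that $h=aJ+J'$ satisfies
\[
Q(\chi u,v)=\int_\Omega h\cdot\nabla^mv\,dx\quad(v\in H^m_0(\Omega)),\qquad\|h\|_X\leq cR^{-1/2}E.
\]
\end{lemma}
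{\em Proof.} The set $B\setminus\overline\Omega$ contains a ball $B'$ of radius comparable to $R$. Poincar\'e's inequality therefore gives $\|\nabla^ju\|_{L^2(B)}\leq cR^{m-j}E$ for $j\leq m$. Hence $J=\nabla^m(\chi u)-\chi\nabla^mu$ has the required bound, and it vanishes outside $U$. Using $Q(u,\chi v)=\langle Hu,\chi v\rangle$ we find
\[
Q(\chi u,v)=\int aJ\cdot\nabla^mv\,dx+\sum_{j=0}^{m-1}\int Z_j\cdot\nabla^jv\,dx\,,\qquad\|Z_j\|_2\leq cR^{j-m}E,
\]
with each $Z_j$ supported in $B$.

Any $Z\in L^2(B)$ can be given mean zero by adding a constant on $B'$, at the cost of a bounded factor in its norm. By Bogovskii's lemma it is then the divergence of some $Z'\in H^1_0(B)$ with $R^{-1}\|Z'\|_2+\|\nabla Z'\|_2\leq c\|Z\|_2$. Since $v$ vanishes on $B'$, we can apply this $m-j$ times to $Z_j$, integrating by parts each time. Summing over $j$ and symmetrizing produces $J'$.

Finally, Hardy's inequality in $x_N$ gives $\|aJ\|_Y^2\leq cR\int_U|J|^2t^{-2}dx\leq cR\|\nabla J\|_2^2$. Also $(J')^\sharp\leq\int|\partial_NJ'|\,dx_N$, whence $\|J'\|_W^2\leq cR\|\nabla J'\|_2^2$. \qed

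\medskip
From now on $a_0$ is the mean of $a$ over $\Omega\cap B$. It belongs to $K$ by convexity. Let $b=\chi_1(a-a_0)$, where $\chi_1\in C_c^\infty(B(z,2R))$, $0\leq\chi_1\leq1$, $\chi_1=1$ on $B$ and $|\nabla\chi_1|\leq c/R$.

\begin{lemma}\label{lem:b}
There exists $c_3\geq4$ such that $\|bF\|_{X_r}\leq c\,I(r,c_3R)^{1/2}\|F\|_{X_r}$.
\end{lemma}
{\em Proof.} We have $|b|\leq\omega(2R)\leq cI(r,4R)^{1/2}$. This deals with the components of $F$ in $Y$ and in $L^2$, so it remains to estimate $\|bF\|_{X_r}$ in terms of $\|F\|_W$.

Let $\tilde b(x',t)=(\cS b)(x',t+r)$ and write $s=t+r$. Then $|\tilde b|\leq\omega(2R)$, and both $b(x)$ and $\tilde b(x)$ vanish unless $s\leq cR$ and $|x-z|\leq cR$. The values of $b$ that enter $\tilde b(x)$ and $\nabla\tilde b(x)$ are taken in a ball of radius $cs$ centred at $(x',g(x'))$, and this ball also contains $x$. If $R_0$ is small enough, it follows that almost everywhere
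\[
|b-\tilde b|+s|\nabla\tilde b|\leq c\Big(\omega(cs)+\omega(2R)\frac sR\Big)=:\beta(s).
\]
Therefore, for $c_3$ large enough,
\[
\int_Ut|\nabla\tilde b|^2|F|^2dx+\int_U\frac{|(b-\tilde b)F|^2}{t+r}\,dx
\leq c\|F^\sharp\|_2^2\int_r^{cR}\frac{\beta(s)^2}{s}\,ds\leq c\,I(r,c_3R)\|F\|_W^2\,.
\]
The first integral, together with the bound on $|\tilde b|$, controls $\|\tilde bF\|_W$. The second controls $\|(b-\tilde b)F\|_{X_r}$ by (\ref{Xr}). \qed

\begin{theorem}\label{thm:P}
Property $\pp$ holds for every bounded Lipschitz domain and every operator $H$ in our class.
\end{theorem}
{\em Proof.} Let $F=\nabla^m(\chi u)$, and let $h$ be as in Lemma \ref{lem:loc}. Then $\chi u$ solves (\ref{green}) with right-hand side $h-bF$, so Proposition \ref{prop:const} gives
\begin{equation}
\|F\|_{X_r}\leq cR^{-1/2}E+c\|bF\|_{X_r}\,.
\label{absorb}
\end{equation}
The norm $\|F\|_{X_r}$ is finite. By Lemma \ref{lem:b}, the last term can therefore be absorbed if $I(r,c_3R)\leq\delta^2$ with $\delta$ small. Since $t\leq cd$ on $\Omega\cap B$, (\ref{Xr}) then yields
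\[
\frac1r\int_{B(z,R/2)\cap\{d<r\}}|\nabla^mu|^2dx\leq\frac{cE^2}{R}\,.
\]
Let $z$ run through a maximal $R/4$-separated subset of $\po$. If $4r\leq R$, the balls $B(z,R/2)$ cover $\{d<r\}$, while the balls $B(z,R)$ have bounded overlap. Hence
\[
e(r)\leq c\,e(R)\qquad\mbox{if }4r\leq R\leq R_0\mbox{ and }I(r,c_3R)\leq\delta^2.
\]

Now let $r\leq R\leq1$ with $I(r,R)\leq\delta^2$, and put $R'=R_0R/c_3$. If $4r\leq R'$, then $e(r)\leq c\,e(R')\leq c\,e(R)$ by the above and (\ref{trivial}). Otherwise (\ref{trivial}) alone suffices. \qed

\subsection{Vanishing mean oscillation}

Let $\omega_*(R)$ be the supremum over $z\in\po$ of the mean of $|a-a_0|$ on $\Omega\cap B(z,R)$, with $a_0$ the mean of $a$ on that set. We shall use the higher-order form of Meyers' theorem (see \cite{BMMM}): for all $p>2$ close enough to $2$, if $w\in H^m_0(\Omega)$ satisfies $Q(w,v)=\int h\cdot\nabla^mv\,dx$ for all $v\in H^m_0(\Omega)$, then $\|\nabla^mw\|_p\leq c\|h\|_p$.

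\begin{theorem}\label{thm:vmo}
If $\omega_*(R)\to0$ as $R\to0$, in particular if $a\in{\rm VMO}(\Omega)$, then (\ref{strong}) holds for all $\alpha\in(0,1/2)$, with $C$ depending also on $\alpha$ and $\omega_*$.
\end{theorem}
{\em Proof.} We keep the notation of the last proof. Fix $p>2$ close to $2$ and let $1/q=1/2-1/p$. Meyers' theorem and Sobolev's inequality for $J$ and $J'$ give $\|F\|_p\leq c\|h\|_p\leq cR^{-N/q}E$. By H\"older's inequality,
\[
\|bF\|_{X_r}\leq r^{-1/2}\|a-a_0\|_{L^q(\Omega\cap B)}\|F\|_p\leq cr^{-1/2}\omega_*(R)^{1/q}E.
\]
Inserting this in (\ref{absorb}) and summing over $z$ as before, we obtain
\[
e(r)\leq c\Big(1+\frac Rr\,\omega_*(R)^{2/q}\Big)e(R)\,,\qquad4r\leq R\leq R_0.
\]
Given $\beta\in(2\alpha,1)$, choose $\kappa\leq1/4$ with $2c\leq\kappa^{\beta-1}$. For all sufficiently small $R$ we have $\omega_*(R)^{2/q}\leq\kappa$, and hence $e(\kappa R)\leq\kappa^{\beta-1}e(R)$. Iteration and (\ref{trivial}) give the hypothesis of Lemma \ref{lem:spec}. \qed

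\section{An application: eigenvalue stability}\label{sec:eig}

Let $\tilde\Omega$ be any open set with $\{d>\epsilon\}\subset\tilde\Omega\subset\Omega$, and let $\tilde\lambda_n$ be the eigenvalues of the form $Q$ restricted to $H^m_0(\tilde\Omega)$. We follow the cut-off argument of \cite{D1,B}.

\begin{theorem}\label{thm:eig}
There exist $c,c'>0$ such that, for all $n\geq1$ and $\epsilon\in(0,1/2)$ with $\lambda_n^{1/(2m)}\epsilon\Phi(\epsilon)\leq c'$,
\[
\lambda_n\leq\tilde\lambda_n\leq\lambda_n+c\,\lambda_n^{1+1/(2m)}\,\epsilon\,\Phi(\epsilon).
\]
\end{theorem}
{\em Proof.} Put $\eta=\lambda_n^{1/(2m)}\epsilon\Phi(\epsilon)$. Mollifying the characteristic function of $\{d>3\epsilon/2\}$ at scale $\epsilon/4$ gives a smooth function $\tau$ with $0\leq\tau\leq1$, compactly supported in $\{d>\epsilon\}$, equal to $1$ on $\{d>7\epsilon/4\}$, and such that $|\nabla^k\tau|\leq cd^{-k}$ for $k\leq m$.

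Let $u$ be a unit vector in the span of the first $n$ eigenfunctions of $H$. By (\ref{main}) we have $\int_{d<2\epsilon}\cE(u)\,dx\leq c\eta\lambda_n$. Since $|\nabla^m(\tau u)|^2\leq c\,\cE(u)$, it follows that
\[
Q(\tau u)\leq\lambda_n+c\eta\lambda_n\,,\qquad\|\tau u\|_2^2\geq1-c\,\epsilon^{2m}\lambda_n\eta\geq1-c\eta\,.
\]
In the last step we used $\epsilon^{2m}\lambda_n\leq\eta^{2m}\leq1$. If $c'$ is small, the functions $\tau u$ span an $n$-dimensional subspace of $H^m_0(\tilde\Omega)$, and the min-max principle gives the upper bound. The lower bound is domain monotonicity. \qed

\section{Optimality}\label{sec:opt}

In this section $m=2$, $\Omega$ is the unit ball of $\R^N$, and constants depend only on $N$. We fix a non-decreasing function $\sigma:(0,\infty)\to(0,1]$ such that $\sigma(1)=1$ and $\sigma(s)/\sqrt s$ is non-increasing. In particular $\sigma(s)\geq\sqrt s$ for $s\leq1$. The letter $\delta$ now denotes a sufficiently small parameter, and
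\[
\Sigma(\epsilon)=\int_\epsilon^1\frac{\sigma(s)^2}{s}\,ds\,.
\]
We begin with a variant of a Riesz product. Related constructions appear in \cite{FKP,AAN}.

\begin{lemma}\label{lem:harm}
There exists a positive harmonic function $h$ on $\Omega$ with $h(0)=1$ such that
\[
|\nabla h|\leq c\delta\,\frac{\sigma(d)}{d}\,h\,,\qquad\int_{d<\epsilon}h^2dx\geq c'\epsilon\exp\big(c'\delta^2\Sigma(\epsilon)\big)\quad(0<\epsilon<1/2).
\]
\end{lemma}
{\em Proof.} Let $r_k=2^{-k}$ and $\epsilon_k=\delta\sigma(r_k)$. On $\po$, equipped with normalized measure, we shall define $p_0=1$ and $p_k=p_{k-1}(1+\epsilon_kf_k)$, where $|f_k|\leq1$ and $|\nabla f_k|\leq c/r_k$. For any such choice, and with $\varrho=1+|y-z|/r_n$,
\[
\Big|\log\frac{p_n(y)}{p_n(z)}\Big|\leq c\sum_{k\leq n}\epsilon_k\min\Big\{1,\frac{|y-z|}{r_k}\Big\}\leq c\delta\min\{\sigma(r_n)\varrho^{1/2},\log(2\varrho)\}.
\]
Here we used $\sigma(r_k)\leq\sigma(r_n)(r_k/r_n)^{1/2}$ and $\sigma\leq1$. For small $\delta$ this implies
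\begin{equation}
|p_n(y)-p_n(z)|\leq c\,\epsilon_n\,\varrho^{3/4}p_n(z).
\label{pn}
\end{equation}

To define $f_k$, take a maximal disjoint family of caps of radius $r_k$. In each cap place two disjointly supported non-negative bump functions of scale $r_k$, each equal to $1$ on a cap of radius $r_k/8$. On the cap let $f_k$ be a linear combination of these with coefficients of opposite signs, the larger of modulus one, such that $p_{k-1}f_k$ has integral zero over the cap. Outside the caps put $f_k=0$. The tripled caps cover $\po$, and $p_{k-1}$ is comparable to a constant on each of them. Hence $\int p_{k-1}^2f_k^2\geq c'\int p_{k-1}^2$. Replacing $f_k$ by $-f_k$ if necessary, we may also assume that $\int p_{k-1}^2f_k\geq0$. Consequently
\begin{equation}
\int p_n=1\,,\qquad\int p_n^2\geq\prod_{k=1}^n(1+c'\epsilon_k^2).
\label{growth}
\end{equation}

Let $h_k$ be the Poisson integral of $p_k$. Let $x=(1-d)z$ with $z\in\po$ and $r_{n+1}<d\leq r_n$. The Poisson kernel satisfies $P(x,y)\leq cd^{1-N}\varrho^{-N}$ and $|\nabla_x^i\nabla_y^jP|\leq cd^{-i-j}P$ for $i,j\leq1$. Thus (\ref{pn}) gives
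\[
|h_n(x)-p_n(z)|+d|\nabla h_n(x)|\leq c\,\epsilon_np_n(z).
\]
For $k>n$, the cancellation on each cap gives
\[
|(h_k-h_{k-1})(x)|+d|\nabla(h_k-h_{k-1})(x)|\leq c\,\epsilon_k\frac{r_k}{d}\,h_{k-1}(x).
\]
It follows that $h_k$ converges locally uniformly to a harmonic function $h$ with $h(0)=1$ and
\[
|h(x)-p_n(z)|+d|\nabla h(x)|\leq c\,\epsilon_np_n(z).
\]
In particular $h(x)\asymp p_n(z)$, and the gradient bound follows. The lower bound follows from (\ref{growth}) by integrating over the shell $r_{n+1}<d<r_n$, where $r_n\leq\epsilon<r_{n-1}$. \qed

\begin{theorem}\label{thm:opt}
For every sufficiently small $\delta>0$ there is a fourth-order operator on the unit ball whose coefficients satisfy
\[
|a(x)-{\rm Id}|\leq c\delta\,,\qquad|a(x)-a(y)|\leq c\delta\,\sigma(|x-y|),
\]
with the following property. If $\phi_1$ is its normalized first eigenfunction and $\tilde\Omega=B_{1-\epsilon}$, $0<\epsilon<1/2$, then both $\int_{d<\epsilon}|\nabla^2\phi_1|^2dx$ and $\tilde\lambda_1-\lambda_1$ are at least
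\[
c'\epsilon\exp\big(c'\delta^2\Sigma(\epsilon)\big).
\]
\end{theorem}
{\em Proof.} The first Dirichlet eigenvalue $\mu$ of $\Delta^2$ on the ball is simple, with a positive radial eigenfunction $\phi\in C^\infty(\overline\Omega)$; see \cite{GGS}. Since $\Delta(\Delta\phi)>0$, the function $\Delta\phi$ is strictly increasing in $|x|$. Its integral over $\Omega$ is zero. Hence it is negative at $0$ and positive on $\po$, and the radial derivative of $\phi$ is negative for $0<|x|<1$. Thus $\nabla^2\phi$ vanishes nowhere on $\overline\Omega$. We normalize $\phi$ so that $\Delta\phi=1$ on $\po$.

Let $h$ be as in Lemma \ref{lem:harm}. Interior estimates and Harnack's inequality give $|\nabla^kh|\leq c\delta\sigma(d)d^{-k}h$ for $k=1,2,3$. Radial integration gives $|\log h|\leq c\delta\log(1/d)$, so that
\[
|h-1|\leq c\delta d^{-1/8},\qquad h^{-1}\leq d^{-1/8}.
\]
Put $u=\phi h$. Since $|\nabla^ju|\leq cd^{2-j}h$ for $j\leq2$, we have $u\in H^2_0(\Omega)$. Moreover
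\[
F:=\frac{\nabla^2u}{h}=\nabla^2\phi+F_1\,,\qquad|F_1|+d|\nabla F_1|\leq c\delta\sigma(d).
\]
In particular $|F|\asymp1$.

Let $w$ solve $\Delta w=\mu\phi(h-1)$ with $w=0$ on $\po$. The right-hand side is bounded by $c\delta$, so $|\nabla w|\leq c\delta$ and $|w|\leq c\delta d$. The function $v=\Delta\phi+h-1+w$ satisfies $\Delta v=\mu u$. Define
\[
f=\frac{v-\Delta u}{h}=\frac{(h-1)(1-\Delta\phi)+w}{h}-\tr F_1\,.
\]
As $|1-\Delta\phi|\leq cd$ and $d^{3/4}\leq\sigma(d)$, the bounds above give $|f|+d|\nabla f|\leq c\delta\sigma(d)$.

Let ${\bf 1}$ be the unit matrix. For a symmetric matrix $M$ set
\[
aM=M+f\,\Big\{\frac{(F\cdot M){\bf 1}+(\tr M)F}{|F|^2}-\frac{(\tr F)(F\cdot M)F}{|F|^4}\Big\}.
\]
Then $a$ is symmetric and $|a-{\rm Id}|+d|\nabla a|\leq c\delta\sigma(d)$. This implies the stated modulus of continuity: use the gradient bound when $|x-y|\leq d(x)/2$, and the bound on $a-{\rm Id}$ otherwise.

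By construction $aF=F+f{\bf 1}$, that is, $a\nabla^2u=\nabla^2u+(v-\Delta u){\bf 1}$. Hence for $\varphi\in C_c^\infty(\Omega)$,
\[
Q(u,\varphi)=\int_\Omega v\,\Delta\varphi\,dx=\mu\int_\Omega u\varphi\,dx\,,
\]
so $Hu=\mu u$. The form $Q$ lies between $1-c\delta$ and $1+c\delta$ times that of $\Delta^2$. Therefore $\lambda_2\geq\mu+c'$ for small $\delta$, and so $\lambda_1=\mu$ and $\phi_1=u/\|u\|_2$. Since $\|u\|_2\asymp1$ and $|\nabla^2u|\asymp h$, the first lower bound follows from Lemma \ref{lem:harm}.

Finally, let $\gamma\phi_1+\psi$, with $\psi\perp\phi_1$, be a normalized first eigenfunction on $\tilde\Omega$, extended by zero. Then
\[
\tilde\lambda_1-\lambda_1=Q(\psi)-\lambda_1\|\psi\|_2^2\geq(1-\lambda_1/\lambda_2)\,Q(\psi)\geq c'\|\nabla^2\psi\|_2^2\,.
\]
On $\{d<\epsilon\}$ we have $\psi=-\gamma\phi_1$. If $\gamma^2\geq1/2$, this gives
\[
\tilde\lambda_1-\lambda_1\geq c'\int_{d<\epsilon}|\nabla^2\phi_1|^2dx\,.
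\]
If $\gamma^2<1/2$, then $\|\psi\|_2^2\geq1/2$, so $\tilde\lambda_1-\lambda_1\geq c'$ and the same inequality holds. \qed

\medskip
{\bf Remarks.} (1) Whenever $\int_0^1\sigma^2ds/s=\infty$, for instance for $\sigma(s)=(1+\log(1/s))^{-1/2}$ on $(0,1]$, the $O(\epsilon)$ bounds fail both for the energy and for $\lambda_1$. For $\sigma\equiv1$, estimate (\ref{weighted}) fails when $2\alpha>1-c'\delta^2$. Hence the quadratic dependence on $\omega(0+)$ in Theorem \ref{thm:main} (iii) is also sharp.

(2) The Lipschitz assumption in (\ref{main}) cannot be replaced by Hardy's inequality. On the unit disc slit along $[0,1)$, take $H=\Delta^2$ and let $u$ be $x_2\,{\rm Im}\sqrt{x_1+ix_2}$ multiplied by a radial cut-off function equal to $1$ near the origin. Then $u\in\dom(H)$, and in polar coordinates $\Delta u=r^{-1/2}\cos(\vartheta/2)$ near the origin. Therefore $\int_{d<\epsilon}|\nabla^2u|^2dx\geq c'\epsilon\log(1/\epsilon)$ for small $\epsilon$.

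\end{document}
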